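\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{com}{Comment}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\title{On the limit dimension of Feigenbaum-like attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Levin and Przytycki on the
dimension of Feigenbaum-like attractors of high criticality, and remove
their assumption of bounded non-symmetry.
\end{abstract}

\section{Introduction}

Consider a smooth unimodal map $f$ which is infinitely renormalizable with
a stationary combinatorics $\aleph$ and has a critical point of even order
$\ell$. Its critical orbit accumulates on a Cantor attractor $C(f)$.
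By renormalization theory~\cite{dmvs}, the Hausdorff dimension $HD(C(f))$
is determined by $\aleph$ and $\ell$; as in~\cite{lp}, we call it
$D(\aleph,\ell)$. This note is about the behavior of $D(\aleph,\ell)$ for
large $\ell$.

Levin and \'Swi\c{a}tek~\cite{lsw} showed that the fixed points of
renormalization of type $\aleph$ converge, as $\ell\to\infty$, to a
unimodal map $H_\aleph$ with a flat critical point. Starting from this,
Levin and Przytycki~\cite{lp} proved that $\liminf D(\aleph,\ell)>2/3$.
They also proved that $D(\aleph,\ell)\to HD(C(H_\aleph))<1$ under an
additional assumption: if the fixed points are written as $|E_\ell|^\ell$,
then their \emph{non-symmetries}, the values of $|E_\ell''/E_\ell'|$ at the
critical point, stay bounded. They verified the assumption for orientation
reversing $\aleph$ and left it open in general. The following statement
contains both of their results.

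\begin{theo}\label{main}
For every $\aleph$, as $\ell\to\infty$ through the even integers,
\[
D(\aleph,\ell)\to HD(C(H_\aleph)),\qquad\text{and}\qquad
\frac23<HD(C(H_\aleph))<1 .
\]
\end{theo}

In~\cite{lp} the attractor is presented as the limit set of an infinite
iterated function system, built from the iterates of a map $G$ which
becomes parabolic at $\ell=\infty$. Continuity of the dimension is obtained
there by showing that weak limits of conformal measures have no atoms. This
uses the theory of Mauldin and Urba\'nski~\cite{mu}, and McMullen's theorem
on Poincar\'e series under dominant convergence~\cite{mcmII}, which is
proved by quasiconformal conjugacy to a model map. Dominant convergence is
the source of the assumption on non-symmetry.

We keep the presentation system and replace this machinery by one estimate,
Lemma~\ref{tail}. The sum of the $t$-th powers of the lengths of the
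intervals of the system is at most a constant times
\[
\int |G^2(x)-x|^{t-1}\,dx .
\]
The function $G^2(z)-z$ has three zeros near the interval. Wherever they
lie, the integrand is uniformly integrable for $t>2/3$. So no normal form
for $G$ is needed, and neither are conformal measures.

\begin{com}
(1) The presentation system is a variant of the one in~\cite{lp},
\cite{lsw}; see also~\cite{feig}, \cite{ledmis}. We also take
from~\cite{lp} the ideas that the bound $2/3$ comes from a divergent
parabolic series and the bound $1$ from a gap. Comparing an almost
parabolic orbit with an integral is an old device, see e.g.~\cite{pm}.
Other real-variable estimates near multi-petal parabolic points are given
in~\cite{huz}, and general continuity results for infinite systems
in~\cite{ru}.

(2) For period doubling and small fixed $\ell$, numerical bounds on the
dimension are obtained in~\cite{bot}, \cite{pol}. We know of no other proof
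of the results of~\cite{lp}.

(3) We do not decide whether the non-symmetries are always bounded. They
play no role below.
\end{com}

In Sect.~\ref{red} we quote the theorem of~\cite{lsw} and restate
Theorem~\ref{main} as Theorem~\ref{cover}. Sect.~\ref{back} contains two
standard tools, and Sect.~\ref{pf} the proof. Throughout, $\aleph$ is
fixed, $p=|\aleph|\ge2$ is its period, and $I=[0,1]$.

\section{Reduction to the fixed points}\label{red}

\subsection{Universal maps}
For even $\ell$, the renormalization of type $\aleph$ has a unique fixed
point of criticality $\ell$, see~\cite{su}, \cite{mcm}. In the
normalization of~\cite{lsw} it is a unimodal map
$H=H_\ell=|E_\ell|^\ell:I\to I$, where $E_\ell$ is a diffeomorphism,
$H(0)=1$, and the critical point $c=c_\ell\in(0,1)$ is the only zero of
$H$. For some $\tau=\tau_\ell>1$,
\begin{equation}\label{fix}
H^p(x/\tau)=H(x)/\tau,\qquad x\in I .
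\end{equation}
Here $[0,1/\tau]$ is the renormalization interval at the critical value.
Thus the maps
\[
F_j(x)=H^j(x/\tau),\qquad 0\le j\le p-1,
\]
are monotone on $I$, and the intervals $\Delta_j=F_j(I)$ have disjoint
interiors. We put
\[
G=F_{p-1},\qquad T=G^2 .
\]
The attractor $C(H)$ is the closure of the orbit of $0=H(c)$.

\subsection{The limit map}
We use the following part of Theorems 1--2 of~\cite{lsw}; see the
definition of the Eckmann--Wittwer class and Proposition 2 there.

\begin{theo}[Levin--\'Swi\c{a}tek]\label{limit}
As $\ell\to\infty$, the following holds.
\begin{enumerate}
\item $\tau_\ell\to\tau_\infty>1$, and $H_\ell$ converges uniformly on $I$
to a unimodal map $H_\infty=H_\aleph$. This map satisfies~(\ref{fix}) with
$\tau=\tau_\infty$ and has a single zero $c_\infty\in(0,1)$.
\item $H_\infty$ is holomorphic and has no critical points in a complex
neighborhood of $I\setminus\{c_\infty\}$. On each compact subset of this
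neighborhood, the analytic continuations of $H_\ell$ are defined for large
$\ell$ and converge uniformly to $H_\infty$.
\item For large $\ell$, the map $E_\ell$ is an analytic diffeomorphism of
the Epstein class on a fixed open interval $W\supset I$. In particular,
$H_\ell$ has negative Schwarzian derivative on $W\setminus\{c_\ell\}$.
\item The map $T$ associated with $H_\infty$ has the expansion
\[
T_\infty(x)=x-a(x-c_\infty)^3+O(|x-c_\infty|^4),\qquad a>0 .
\]
\end{enumerate}
\end{theo}

\subsection{The statement to be proved}
Put $h_\ell=HD(C(H_\ell))$ for $\ell\le\infty$. For finite $\ell$ we have
$D(\aleph,\ell)=h_\ell$, so Theorem~\ref{main} takes the following form.

\begin{theo}\label{cover}
{\rm (a)} $2/3<h_\infty<1$. \quad
{\rm (b)} $h_\ell\to h_\infty$ as $\ell\to\infty$.
\end{theo}

\section{Background}\label{back}

\subsection{The Koebe principle}
The \emph{distortion} of a diffeomorphism $g$ on an interval $X$ is
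$\sup_{x,y\in X}|g'(x)/g'(y)|$. Suppose that $g$ is a diffeomorphism with
negative Schwarzian derivative on an interval $Y\supset X$, and that
$g(Y\setminus X)$ has two components, each of length at least
$\eta|g(X)|$. Then the distortion of $g$ on $X$ is at most $(1+1/\eta)^2$;
see~\cite{dmvs}, Sect.~IV.1.

\subsection{Two tests for the dimension}
Let $(\psi_i)$ be a countable family of $C^1$ diffeomorphisms of $I$ onto
pairwise disjoint subintervals of $I$, of total length less than $1$. For a
word $w=i_1\dots i_n$ write $\psi_w=\psi_{i_1}\circ\dots\circ\psi_{i_n}$
and $I_w=\psi_w(I)$, and set
\[
Z_n(t)=\sum_{|w|=n}|I_w|^t\in(0,\infty].
\]
Assume that, for some $K>1$ and all words $w$,
\begin{equation}\label{bd}
K^{-1}|I_w|\le|\psi_w'|\le K|I_w|\quad\text{on } I .
\end{equation}
In particular, $|I_{uw}|\le K|I_u||I_w|$. Let $C\subset I$ be a non-empty
compact set such that $\psi_i(C)\subset C$ for all $i$ and
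$C\setminus\bigcup_i\psi_i(C)$ is at most countable.

The next lemma is a standard finite form of Bowen's formula
(cf.~\cite{fal}, Ch.~9, and~\cite{mu}). We include the classical covering
argument.

\begin{lem}\label{test}
Let $0<t\le1$.

{\rm (a)} If $Z_n(t)<1/K$ for some $n$, then $HD(C)\le t$.

{\rm (b)} If $Z_n(t)>K$ for some $n$, then $HD(C)>t$.

{\rm (c)} There is $q\in(0,1)$ such that $Z_n(1)\le q^n$ and
$Z_n(t)\le q^{n(t-s)}Z_n(s)$ for all $n$ and all $0<s<t$.
\end{lem}

\begin{proof}
(a) The intervals $I_w$ with $|w|=mn$ cover $C$ up to a countable set, and
$Z_{mn}(t)\le(KZ_n(t))^m\to0$ as $m\to\infty$.

(b) Choose a finite set $B$ of words of length $n$, and then $s>t$, so that
$\sum_{w\in B}(|I_w|/K)^s>1$. The set $B$ has at least two elements. Let
$d>0$ be the least distance between the intervals $I_w$, $w\in B$; each of
them meets $C$. We show by induction on $m$ that every cover of $C$ by sets
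$U_1,\dots,U_m$ satisfies $\sum_i(\diam U_i)^s\ge d^s$. Since $C$ is
compact, this gives $HD(C)\ge s$.

The claim is clear if some $U_i$ has diameter at least $d$, which is the
case when $m=1$. Otherwise each $U_i$ meets at most one $I_w$, $w\in B$.
Then, for each $w\in B$, the non-empty sets $\psi_w^{-1}(U_i\cap I_w)$
cover $C$, and there are fewer than $m$ of them. By induction
and~(\ref{bd}),
\[
\sum_{i:\ U_i\cap I_w\ne\emptyset}(\diam U_i)^s\ge(|I_w|/K)^s\,d^s .
\]
Summing over $w\in B$ proves the claim.

(c) Let $\gamma=1-Z_1(1)>0$. By~(\ref{bd}), the set
$I_w\setminus\bigcup_iI_{wi}$ has measure at least $\gamma|I_w|/K$. So
$Z_n(1)\le q^n$ with $q=1-\gamma/K$. In particular $|I_w|\le q^n$ when
$|w|=n$, which gives the second inequality.
\end{proof}

\section{Proof of Theorem~\ref{cover}}\label{pf}

From here on $\ell$ is either sufficiently large or equal to $\infty$. We
usually omit it from the notation, and write $C=C(H)$.

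\subsection{The presentation system}
Equation~(\ref{fix}) can be written in either of the forms
\begin{equation}\label{comm}
F_0\circ H=H^p\circ F_0,\qquad H\circ G=H/\tau .
\end{equation}

\begin{lem}\label{pres}
{\rm (a)} $C=\bigcup_{j=0}^{p-1}F_j(C)$, $G(c)=c$, and
$\bigcap_kG^k(I)=\{c\}$.

{\rm (b)} The intervals $\Delta_0,\dots,\Delta_{p-1}$ are pairwise
disjoint, and $H(1)<1$.

{\rm (c)} In a fixed complex neighborhood of $I$, the maps $F_j$ are
holomorphic, have no critical points, and converge uniformly as
$\ell\to\infty$ to the corresponding maps for $H_\infty$.
\end{lem}

\begin{proof}
(a) By~(\ref{comm}), $F_j(H^n(0))=H^{pn+j}(0)$, and taking closures gives
the first claim. Also by~(\ref{comm}), $H(G(c))=0$ and $H\le\tau^{-k}$ on
$G^k(I)$. The other two claims follow because $c$ is the only zero of $H$.

(b) Since $H^{p^n}(0)=F_0^n(H(0))=\tau^{-n}$, the orbit of $0$ is infinite,
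so the points $H^n(0)$ are all distinct. In particular $H(1)\ne1$.
Monotonicity of the $F_j$ and disjointness of the interiors of the
$\Delta_j$ pass to the limit $\ell=\infty$. The endpoints of $\Delta_j$ are
$H^j(0)$ and $H^{p+j}(0)$. These $2p$ points are distinct, so the closed
intervals are disjoint.

(c) As $c\in\Delta_{p-1}$, the intervals $\Delta_0,\dots,\Delta_{p-2}$ of
$H_\infty$ avoid $c_\infty$. Now apply Theorem~\ref{limit}(2).
\end{proof}

The \emph{presentation system} consists of the maps
\[
\psi_{k,j}=G^k\circ F_j,\qquad k\ge0,\quad 0\le j\le p-2 .
\]
By Lemma~\ref{pres}, their images satisfy
\begin{equation}\label{layer}
I_{k,j}=G^k(\Delta_j)\subset G^k(I)\setminus G^{k+1}(I)
\end{equation}
and are pairwise disjoint. They lie in
$\Delta_0\cup\dots\cup\Delta_{p-1}$, so their total length is less than
$1$. Iterating Lemma~\ref{pres}(a) gives
$C=\{c\}\cup\bigcup_{k,j}\psi_{k,j}(C)$. To apply Lemma~\ref{test}, it
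remains to check~(\ref{bd}).

\begin{lem}\label{dist}
The presentation system satisfies~(\ref{bd}) with a constant $K$
independent of $\ell$.
\end{lem}

\begin{proof}
It suffices to treat finite $\ell$, since~(\ref{bd}) passes to the limit by
Lemma~\ref{pres}(c). Choose $\beta>1$ with $H_\infty(\beta)<1$, and then
$\alpha<0$ with $H_\infty(\alpha)<\beta$. Take them so close to $I$ that
$J=[\alpha,\beta]$ lies in $W$ and in the neighborhood of
Lemma~\ref{pres}(c). For large $\ell$, the non-negative unimodal map $H$
sends $J$ into itself, as does $F_0$. Since $G$ is injective on $J$ and
fixes $c$, both $H\circ G$ and $H/\tau$ are analytic on $J\setminus\{c\}$.
Hence~(\ref{comm}) holds on $J$.

Every $\psi_w$ has the form $F_{j_1}\circ\dots\circ F_{j_m}$ with
$j_m\le p-2$. Moving each $F_0$ to the right by~(\ref{comm}), we get
\[
\psi_w=H^{\nu}\circ F_0^m,\qquad
\nu=j_1+j_2p+\dots+j_mp^{m-1}<(p-1)p^{m-1}.
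\]
In the same way, $F_0^{m-1}\circ G=H^{(p-1)p^{m-1}}\circ F_0^m$. Therefore,
with $r=(p-1)p^{m-1}-\nu>0$,
\[
H^r\circ\psi_w=\tau^{1-m}\,G\quad\text{on } J .
\]
As $G'\ne0$ on $J$, the map $H^r$ is a diffeomorphism of $\psi_w(J)$ onto
$\tau^{1-m}G(J)$, and it takes $I_w$ onto $\tau^{1-m}G(I)$. By
Lemma~\ref{pres}(c), the lengths of the two components of
$G(J\setminus I)$ are bounded below, and the distortion of $G$ on $I$ is
bounded above, uniformly in $\ell$. The Koebe principle now bounds the
distortion of $H^r$ on $I_w$, and hence that of $\psi_w$ on $I$, uniformly
in $w$ and $\ell$. The mean value theorem gives~(\ref{bd}).
\end{proof}

We write $Z_n^\ell(t)$ for the sums $Z_n(t)$ of the presentation system of
$H_\ell$.

\subsection{The integral estimate}

\begin{lem}\label{tail}
There is $M$, independent of $\ell$, such that for all $N\ge0$ and
$2/3<t\le1$,
\[
R_N(t):=\sum_{k\ge2N}\ \sum_{j=0}^{p-2}|I_{k,j}|^t
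\le\frac{M}{3t-2}\,|T^N(I)|^{3t-2}.
\]
\end{lem}

\begin{proof}
Put $v(x)=T(x)-x$, and let $L$ bound $|v'|$ on $I$ for all $\ell$.

We first compare the sum with an integral. The map $T$ is increasing, so
$T^n(I)\setminus T^{n+1}(I)$ consists of two intervals. Each such interval
$Q$ has endpoints $y$ and $T(y)$, where $y=T^n(0)$ or $T^n(1)$. Thus
$|v(y)|=|Q|$, and $|v|\le(1+L)|Q|$ on $Q$. As $0<t\le1$, it follows that
\[
|Q|^t=\int_Q|Q|^{t-1}\,dx\le(1+L)\int_Q|v|^{t-1}\,dx .
\]
By~(\ref{layer}), each of the $2(p-1)$ intervals $I_{k,j}$ with
$k\in\{2n,2n+1\}$ lies in one of these two intervals $Q$. Summing over
$n\ge N$, we obtain
\begin{equation}\label{int}
R_N(t)\le2(p-1)(1+L)\int_{T^N(I)}|v|^{t-1}\,dx .
\end{equation}

Next we bound $|v|$ from below. By Lemma~\ref{pres}(a) and
Theorem~\ref{limit}(4), the only zero of $v_\infty$ in $I$ is a triple zero
at $c_\infty$. Fix a thin closed rectangle $\Omega\subset\mathbb C$ with
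$I$ in its interior, on which $v_\ell\to v_\infty$ uniformly and $v_\infty$
has no other zero. For large $\ell$, $|v|$ is uniformly bounded below on
$\partial\Omega$, and by Rouch\'e's theorem $v$ has exactly three zeros
$z_1,z_2,z_3$ in $\Omega$, counted with multiplicity. Apply the maximum
principle to $(z-z_1)(z-z_2)(z-z_3)/v(z)$. It gives $A\ge1$, independent of
$\ell$, such that
\[
A\,|v(x)|\ge\prod_{i=1}^3|x-z_i|\ge\min_i|x-\re z_i|^3,\qquad x\in I .
\]
Since $-1<3t-3\le0$, for every interval $X\subset I$ we get
\[
\int_X|v|^{t-1}\,dx\le A\sum_{i=1}^3\int_X|x-\re z_i|^{3t-3}\,dx
\le\frac{6A}{3t-2}\,|X|^{3t-2}.
\]
Take $X=T^N(I)$ and use~(\ref{int}).
\end{proof}

\begin{coro}\label{conv}
For every $n$ and $2/3<t\le1$, the sum $Z_n^\infty(t)$ is finite, and
$Z_n^\ell(t)\to Z_n^\infty(t)$ as $\ell\to\infty$.
\end{coro}

\begin{proof}
The words which contain a letter $(k,j)$ with $k\ge2N$ contribute to
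$Z_n^\ell(t)$ at most
\[
nK^{n-1}R_0(t)^{n-1}R_N(t)\le M'\,|T_\ell^N(I)|^{3t-2},
\]
where $M'$ does not depend on $N$ or on $\ell\le\infty$. The remaining
words are finite in number, and their terms converge as $\ell\to\infty$.
Hence $Z_n^\infty(t)<\infty$ and
\[
\limsup_{\ell\to\infty}|Z_n^\ell(t)-Z_n^\infty(t)|
\le M'\,|T_\infty^N(I)|^{3t-2}.
\]
By Lemma~\ref{pres}(a), the right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Dimension of the limit attractor}
We prove Theorem~\ref{cover}(a). Let $\ell=\infty$ and $y_n=T^n(0)-c$. By
Lemma~\ref{pres}, $y_n\ne0$ and $y_n\to0$. Theorem~\ref{limit}(4) gives
\[
y_{n+1}^{-2}=y_n^{-2}+2a+O(|y_n|).
\]
Hence $y_n^{-2}\sim2an$ and, substituting this back,
$y_n^{-2}=2an+O(\sqrt n)$. Therefore
\[
T'(T^n(0))=1-3ay_n^2+O(|y_n|^3)=1-\frac{3}{2n}+O(n^{-3/2}).
\]
Multiplying these positive numbers, we see that
$\psi_{2n,0}'(0)=\tau^{-1}(T^n)'(0)$ is comparable to $n^{-3/2}$.
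By~(\ref{bd}), so is $|I_{2n,0}|$. Thus $Z_1^\infty(2/3)=\infty$, and
$h_\infty>2/3$ by Lemma~\ref{test}(b).

By Lemma~\ref{test}(c), $Z_n^\infty(1)<1/K$ for some $n$. The function
$Z_n^\infty$ is finite on $(2/3,1]$, hence continuous there by dominated
convergence. So $Z_n^\infty(t)<1/K$ for some $t<1$, and $h_\infty<1$ by
Lemma~\ref{test}(a). \qed

\subsection{Continuity at infinity}
We prove Theorem~\ref{cover}(b).

Let $h_\infty<t<1$. By Lemma~\ref{test}(b), $Z_n^\infty(h_\infty)\le K$ for
all $n$. By Lemma~\ref{test}(c), we can fix $n$ so large that
\[
Z_n^\infty(t)\le Kq^{n(t-h_\infty)}<1/K .
\]
By Corollary~\ref{conv}, $Z_n^\ell(t)<1/K$ for all large $\ell$. Since $K$
does not depend on $\ell$, Lemma~\ref{test}(a) gives $h_\ell\le t$.

Now let $2/3<t<s<h_\infty$. By Lemma~\ref{test}(a), $Z_n^\infty(s)\ge1/K$
for all $n$, so we can fix $n$ with
\[
Z_n^\infty(t)\ge K^{-1}q^{-n(s-t)}>K .
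\]
Then $Z_n^\ell(t)>K$ for all large $\ell$, and Lemma~\ref{test}(b) gives
$h_\ell>t$.

In both cases $t$ can be taken arbitrarily close to $h_\infty$. Hence
$h_\ell\to h_\infty$. \qed

\begin{com}
The parity of $\ell$ was not used in this section. So Theorem~\ref{cover}
holds for every sequence of fixed points of type $\aleph$ with real
criticalities tending to infinity, which is the generality in which
Theorem~\ref{limit} is proved in~\cite{lsw}.
\end{com}

\begin{thebibliography}{99}

\bibitem{bot} A. Burbanks, A. Osbaldestin, J. Thurlby, Rigorous bounds on
the Hausdorff dimension of Feigenbaum attractors, arXiv:2102.11239.

\bibitem{fal} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations
and Applications}, Wiley, 1990.

\bibitem{feig} M. Feigenbaum, Presentation functions, fixed points, and a
theory of scaling function dynamics, J. Stat. Phys. 52 (1988), 527--569.

\bibitem{huz} G. Havard, M. Urba\'nski, M. Zinsmeister, Variations of
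Hausdorff dimension in the exponential family, arXiv:1003.5174.

\bibitem{ledmis} F. Ledrappier, M. Misiurewicz, Dimension of invariant
measures for maps with exponent zero, Ergodic Theory Dynam. Systems 5
(1985), 595--610.

\bibitem{lp} G. Levin, F. Przytycki, On Hausdorff dimension of some Cantor
attractors, Israel J. Math. 149 (2005), 185--197; arXiv:math/0309191.

\bibitem{lsw} G. Levin, G. \'Swi\c{a}tek, Dynamics and universality of
unimodal mappings with infinite criticality, Comm. Math. Phys. 258 (2005),
103--133. Statements are numbered as in arXiv:math/0306033.

\bibitem{mu} R. D. Mauldin, M. Urba\'nski, Dimensions and measures in
infinite iterated function systems, Proc. London Math. Soc. 73 (1996),
105--154.

\bibitem{mcm} C. McMullen, \emph{Renormalization and 3-Manifolds which
Fiber over the Circle}, Princeton Univ. Press, 1996.

\bibitem{mcmII} C. McMullen, Hausdorff dimension and conformal dynamics II:
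Geometrically finite rational maps, Comment. Math. Helv. 75 (2000),
535--593.

\bibitem{dmvs} W. de Melo, S. van Strien, \emph{One-Dimensional Dynamics},
Springer, 1993.

\bibitem{pol} M. Pollicott, Dimension of the Feigenbaum attractor,
arXiv:2606.12052.

\bibitem{pm} Y. Pomeau, P. Manneville, Intermittent transition to
turbulence in dissipative dynamical systems, Comm. Math. Phys. 74 (1980),
189--197.

\bibitem{ru} M. Roy, M. Urba\'nski, Regularity properties of Hausdorff
dimension in infinite conformal iterated function systems, Ergodic Theory
Dynam. Systems 25 (2005), 1961--1983.

\bibitem{su} D. Sullivan, Bounds, quadratic differentials, and
renormalization conjectures, in \emph{Mathematics into the Twenty-first
Century}, Amer. Math. Soc., 1992, 417--466.

\end{thebibliography}

\end{document}
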